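# The Fastest Detection of a Single Relaxing Spin Using Magnetic Resonance Force Microscopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single spin in magnetic resonance force microscopy (MRFM) relaxes while it is being detected, and its force is hidden in the thermal noise of the cantilever. We find the shortest time in which the presence of the spin can be established. The optimization includes all radio-frequency sequences, feedback laws, quantum states of the cantilever, quantum memories and measurements. For white force noise and high-temperature spin relaxation, this time is asymptotically $R^{-1}\ln(1/\epsilon)$, where $\epsilon$ is the false-alarm probability. The rate $R$ is given in closed form for every spin lifetime. A modification of the periodic $\pi$-pulse method approaches this limit. It exceeds the rate of resonant square-wave detection by a factor of at least $\pi^2/8$, which becomes $\pi^4/64$ for a short-lived spin. We give estimates for a single proton.

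## 1. Introduction

Mechanical detection of a single nuclear spin was proposed by Sidles in 1991 [1]. Berman and Tsifrinovich [2] suggested inverting the spin by short $\pi$-pulses twice per cantilever period. The spin force $\pm F$ then has a resonant component $4F/\pi$, which they compared with the thermal noise, assuming that the spin does not relax during the experiment.

A single electron spin was detected in 2004, with a similar square-wave force produced by adiabatic reversals [3]. That experiment lasted many spin lifetimes, and in this regime the averaging time grows as $F^{-4}$. Later methods use switched gradients [4], parametric conversion [5], or near-resonant spin precession [6]. Likelihood-ratio and sequential tests have been developed for the signal of a given protocol [7,8].

It is natural to ask how much a different protocol could gain. Feedback can rectify spin fluctuations [9] and accelerate the purification of a monitored spin [10]. The cantilever can be squeezed, or entangled with the spin and with a quantum memory. The known general limits do not settle the question:

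- The bounds of Refs. [11–13] concern a classical force. The force of a rotated spin does not commute with itself at different times, and the cantilever acts back on it.
- The theory of Ref. [14] allows arbitrary operations on the whole system. Applied to the spin and the cantilever together, it gives an infinite rate, because it permits direct access to the spin.

In this paper we solve the problem for a spin which is observed only through the cantilever. Let $S$ be the intensity of the thermal force, $T_1$ the spin relaxation time, and $\Gamma=F^2/S$. We show that the optimal detection rate is

$$
R=\frac{\Gamma}{2}\,\frac{K_1(x)-K_0(x)}{K_1(x)+K_0(x)},\qquad x=\frac{1}{2\Gamma T_1},\tag{1}
$$

where $K_0$ and $K_1$ are modified Bessel functions. For a classical telegraph signal in white noise, this rate follows from the work of Wonham [15] and Kailath [16]. Our main result is that no quantum protocol exceeds it. The idea is to follow a family of divergences, labeled by how much of the spin an imaginary observer may see. We prove that this family grows no faster than the classical filter equation allows.

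Section 2 defines the dynamics and the allowed protocols. Section 3 gives a method which approaches the rate (1), and Section 4 proves that this rate is optimal. Section 5 contains the estimates for a proton.

## 2. Dynamics of the cantilever and the spin

As in [2], we keep one mode of the cantilever, with coordinate $z$, frequency $\omega_c$, spring constant $k_c$ and quality factor $Q$. The interaction with the spin is $-Fz\sigma$. Here $F=m_0|\partial B_z/\partial z|$, $m_0$ is the magnetic moment, and $\sigma$ is the Pauli matrix of the coupled spin component. The thermal force $\xi$ is Gaussian and white:

$$
\langle\xi(t)\xi(t')\rangle=S\,\delta(t-t'),\qquad S=\frac{2k_BTk_c}{Q\omega_c}.\tag{2}
$$

We call the cantilever, together with all meters and memories, the *apparatus*. If the spin is present, let $\rho$ be the joint state, $\rho_1=\mathrm{Tr}_{\rm spin}\,\rho$ the state of the apparatus, and $\bar\rho=\rho_1\otimes\mathbb 1/2$. If the spin is absent, let $\rho_0$ be the state of the apparatus. With $\nabla=(i/\hbar)[z,\,\cdot\,]$ and $\gamma=1/T_1$, the equations of motion are

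$$
\dot\rho=\frac{iF}{\hbar}[z\sigma,\rho]+\frac S2\nabla^2\rho-\gamma(\rho-\bar\rho),\qquad
\dot\rho_0=\frac S2\nabla^2\rho_0 .\tag{3}
$$

Initially $\rho=\rho_0\otimes\mathbb 1/2$, with $\rho_0$ arbitrary. Thermal polarization of the spin is neglected here, and its effect is bounded in Section 5.

A *protocol* consists of intervals of the evolution (3), of total length $t$, separated by instantaneous operations

$$
\rho\to\sum_j(\mathcal K_j\otimes\mathcal U_j)\rho,\qquad \rho_0\to\sum_j\mathcal K_j\rho_0 .\tag{4}
$$

Here $\{\mathcal K_j\}$ is any quantum instrument on the apparatus, and $\mathcal U_j$ is any mixture of spin rotations, chosen according to the outcome $j$. The protocol ends with any measurement of the apparatus. It announces a spin with probability $P_d$ if the spin is present, and with probability $\epsilon$ if it is absent.

The apparatus may have any finite dimension, and $z$ may be any Hermitian operator, possibly different in different intervals. We also admit all limits of such protocols, which covers an unbounded $z$ and continuous control. This class includes the following cases.

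- The Hamiltonian of the cantilever, its friction, the readout and its back-action are operations on the apparatus.
- Larmor precession, rf fields and additional dephasing ($T_2\le T_1$) are operations on the spin.
- A reduced or reversed gradient amounts to rescaling $z$ and adding noise.
- If $z=\sum_n q_n$ contains several modes with independent thermal forces of intensities $S_n$, one puts $1/S=\sum_n1/S_n$. Since $\sum_n S_nu_n^2\ge S(\sum_n u_n)^2$ for real $u_n$, the remaining noise is an allowed operation.

Direct measurement of the spin and pumping of its polarization are excluded.

## 3. Detection of a single spin

### 3.1. Recording the full force

Suppose that only $\pi$-pulses are applied. The populations of $\sigma$ then evolve independently of its coherences, and the cantilever feels a classical force $Fc(t)s(t)$. The known sign $c(t)$ changes at each pulse. The function $s(t)=\pm1$ is a stationary telegraph process which flips at the rate $\gamma/2$. The *ideal record* is

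$$
dY=\sqrt\Gamma\,s(t)\,dt+dB\quad(\text{spin present}),\qquad dY=dB\quad(\text{spin absent}),\tag{5}
$$

where $B$ is a Wiener process. We denote its two distributions on $[0,t]$ by $P_1$ and $P_0$, and the corresponding averages by $E_1$ and $E_0$.

In principle, one obtains (5) by repeatedly preparing a sharp momentum and measuring it a short time later. This gives the increments of $\int(Fs+\xi)\,dt$ with any accuracy. We now show that a narrow-band position readout is sufficient.

Let the spring constant $k(t)$ alternate between $k_c$ and zero, for example by means of an electrostatic force gradient. Each *swing*, with $k=k_c$, lasts $\pi/\omega_c$ and is followed by a *hold*, with $k=0$. Let $d$ be the fraction of time occupied by the swings, and let $m=k_c/\omega_c^2$. The equation $m\ddot g+k(t)g=0$ has a periodic solution which equals $\pm1$ during the holds and passes between these values along half a cosine during the swings. We apply a $\pi$-pulse in the middle of each swing, so that $c=\operatorname{sgn}g$.

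The cantilever obeys

$$
m\ddot z+\eta\dot z+k(t)z=Fcs+\xi,\qquad \eta=m\omega_c/Q .
$$

Multiply this equation by $ug$, where $u(t)$ is a smooth envelope vanishing near the ends of the record, and integrate by parts. We get exactly

$$
\int z\,w\,dt=F\!\int u\,|g|\,s\,dt+\int u\,g\,\xi\,dt,\qquad
w=(2m\dot u-\eta u)\dot g+(m\ddot u-\eta\dot u)g .\tag{6}
$$

A known feedback force, used to keep $z$ small, can be subtracted from (6). The averages over a period are

$$
\langle|g|\rangle=1-d+2d/\pi,\qquad \langle g^2\rangle=1-d/2 .
$$

Take finitely many orthonormal envelopes $u_i$, and let the period of $g$ become short on their time scale. For each path $s$, the signals in (6) converge to $F\langle|g|\rangle\int u_is\,dt$. The noise covariances converge to $S\langle g^2\rangle\delta_{ij}$. Thus the normalized outputs converge in distribution to the coordinates $\int u_i\,dY$ of the record (5), with $\Gamma$ replaced by

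$$
\Gamma_d=\frac{(1-d+2d/\pi)^2}{1-d/2}\,\Gamma .\tag{7}
$$

Every test on $Y$ can be approximated by continuous functions of finitely many such coordinates, so its error probabilities are reproduced in this limit.

For $d=1$ we recover the method of Ref. [2], with $\Gamma_1=8\Gamma/\pi^2$. The same value applies to any resonant detection of the fundamental of a square-wave force, as in [3]. For $d=0.1$ we have $\Gamma_d=0.978\,\Gamma$, and $\Gamma_d\to\Gamma$ as $d\to0$.

A white position error of intensity $S_z$ adds the variance $S_z\int w^2dt$ to (6). The large terms $mu\ddot g$ and $kug$ have canceled in $w$. For envelopes of bandwidth $\Omega$, with $\omega_c/Q\lesssim\Omega\ll d\,\omega_c$, this variance is therefore negligible if $S_z(m\omega_c\Omega)^2\ll S$. This is the usual requirement for resonant detection. For a quantum-limited meter, the back-action $\hbar^2/4S_z$ can be made negligible at the same time if $\hbar\Omega Q\ll k_BT$.

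### 3.2. The detection rate of the ideal record

Let $a_t=dP_1/dP_0$ be the likelihood ratio, and let $\mu_t=b_t/a_t$ be the conditional mean of $s(t)$. They obey the standard filter equations [15,16]

$$
da=\sqrt\Gamma\,b\,dY,\qquad db=\sqrt\Gamma\,a\,dY-\gamma b\,dt,\qquad a_0=1,\quad b_0=0,\tag{8}
$$

and $|b|<a$. Put $\mu=\tanh\theta$. Under $P_1$, the innovation $d\tilde B=dY-\sqrt\Gamma\mu\,dt$ is a Wiener increment, and Itô's formula gives

$$
d\ln a=\tfrac12\Gamma\mu^2dt+\sqrt\Gamma\,\mu\,d\tilde B,\qquad
d\theta=\frac{\Gamma f'(\theta)}{2f(\theta)}\,dt+\sqrt\Gamma\,d\tilde B .\tag{9}
$$

Here $f(\theta)=\cosh^2\!\theta\;e^{-x\cosh2\theta}$ is proportional to the stationary density of $\theta$. Since $K_n(x)=\int_0^\infty e^{-x\cosh v}\cosh nv\,dv$, the stationary mean of $\Gamma\mu^2/2$ is the rate $R$ of Eq. (1).

To control the fluctuations of $\ln a$, define an even function $h$ by

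$$
h(0)=h'(0)=0,\qquad (fh')'=f\,(2R/\Gamma-\tanh^2\theta).
$$

Direct differentiation gives

$$
\big[f\,(\theta\,\mathrm{sech}^2\theta-h')\big]'=f\,(1-2R/\Gamma-4x\,\theta\tanh\theta).
$$

Both $fh'$ and $f\,(\theta\,\mathrm{sech}^2\theta-h')$ vanish at $0$ and at $\infty$. Each first increases and then decreases, so both are nonnegative. Using $\int_0^\infty\theta\,\mathrm{sech}^2\theta\,d\theta=\ln 2$, we obtain for $\theta\ge0$

$$
0\le h'\le\theta\,\mathrm{sech}^2\theta\le\tanh\theta,\qquad 0\le h\le\ln2 .\tag{10}
$$

By (9), $dh=(R-\Gamma\mu^2/2)\,dt+\sqrt\Gamma\,h'\,d\tilde B$. For $|y|<1$ put

$$
\beta=(y-y^2)/2,\qquad \nu=(y+y^2)/2 .
$$

These numbers have the same sign, so (10) implies $(\beta\mu+\nu h')^2\le y^2\mu^2$. The relative drift of $a^\beta e^{\nu h}$ is therefore

$$
\nu R+\tfrac12\Gamma\big[(\beta\mu+\nu h')^2-y^2\mu^2\big]\le\nu R .
$$

Consequently,

$$
E_1\big[a_t^{\beta}\,e^{\nu h(\theta_t)}\big]\le e^{\nu Rt}.\tag{11}
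$$

Let $\Lambda=\ln(1/\epsilon)$, and announce a spin if $\ln a_t\ge\Lambda$. Since $E_0a_t=1$, the false-alarm probability is at most $\epsilon$. Suppose that $L\equiv Rt-\ln2>\Lambda$. For $y<0$, Eqs. (10), (11) and Markov's inequality give $1-P_d\le e^{\nu L-\beta\Lambda}$. The choice $y=-(L-\Lambda)/[2(L+\Lambda)]$ yields

$$
1-P_d\le\exp\left[-\frac{(L-\Lambda)^2}{8(L+\Lambda)}\right].\tag{12}
$$

## 4. The limit for an arbitrary protocol

For $1<\alpha\le2$ put $\beta=\alpha-1$. For positive definite operators define

$$
\Phi(X,V)=\mathrm{Tr}\big(V^{-\beta/2\alpha}XV^{-\beta/2\alpha}\big)^\alpha .
$$

For states, $D_\alpha=\beta^{-1}\ln\Phi$ is the sandwiched Rényi divergence [17]. Its limit $D_1$ is the relative entropy. The function $\Phi$ is unitarily invariant and homogeneous of degree one in the pair $(X,V)$. We use two published results.

1. $\Phi$ is jointly convex, and it does not increase when the same quantum channel acts on both arguments [17,18].
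2. For positive $C$ and $X$, and $\alpha\ge1$, one has $\mathrm{Tr}(CXC)^\alpha\le\mathrm{Tr}\,C^{2\alpha}X^\alpha$. This is the Araki–Lieb–Thirring inequality [19].

**Theorem 1.** *For every protocol of duration $t$ and every $1\le\alpha\le2$,*

$$
D_\alpha(\rho_1\Vert\rho_0)\le D_\alpha(P_1\Vert P_0).\tag{13}
$$

*The supremum of the left side over all protocols equals the right side.*

The divergences are lower semicontinuous. Hence the second statement follows from (13) and the momentum measurements of Section 3.1. For the same reason, it is enough to prove (13) for finite protocols. By adding an arbitrarily weak depolarization initially and after each operation, we may also assume that all states are positive definite. The case $\alpha=1$ then follows by letting $\alpha\to1$.

We follow a divergence step by step through the protocol, as is usual in adaptive channel discrimination [20]. The quantity $\Phi(\rho_1,\rho_0)$ alone does not suffice, because it ignores the stored correlations with the spin. We therefore introduce, for $a>0$ and $0\le b\le a$,

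$$
X=a\bar\rho+b(\rho-\bar\rho),\qquad V=\rho_0\otimes\mathbb 1/2,\qquad G_t(a,b)=\Phi(X,V).\tag{14}
$$

The spin is hidden for $b=0$ and fully visible for $b=a$. We will show that

$$
\partial_tG\le\mathcal LG,\qquad
\mathcal L=\frac\Gamma2\big(b^2\partial_a^2+2ab\,\partial_a\partial_b+a^2\partial_b^2\big)-\gamma b\,\partial_b .\tag{15}
$$

The operator $\mathcal L$ is the generator of the classical filter (8) under $P_0$.

### 4.1. Elimination of the cantilever coordinate

Let $\Pi_\pm=(1\pm\sigma)/2$. For an operator $H$, write

$$
H_\pm=\Pi_\pm H\Pi_\pm,\qquad H_\parallel=H_++H_-,\qquad H_\perp=H-H_\parallel .
$$

Put $\tilde\rho=\mathrm{Tr}_{\rm spin}(\sigma\rho)\otimes\mathbb 1/2$, so that $\rho_\parallel=\bar\rho+\sigma\tilde\rho$. Define

$$
Z=(a-b)(\rho-2\bar\rho),\qquad\text{so that}\qquad \sigma Z_\parallel=(a-b)(\tilde\rho-\sigma\bar\rho).\tag{16}
$$

The coupling in (3) contributes $F\nabla\tilde\rho$ to the derivative of $\bar\rho$. Its contribution to $\dot X$ is thus

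$$
(a-b)F\nabla\tilde\rho+\frac{iF}{\hbar}[z\sigma,b\rho]=\frac{iF}{\hbar}[z\sigma,X]+F\nabla(\sigma Z_\parallel).
$$

Its contribution to $\dot V$ is zero, which we write as $(iF/\hbar)[z\sigma,V]-F\nabla(\sigma V)$. The pair $N=(X,V)$ therefore obeys

$$
\dot N=\frac{iF}{\hbar}[z\sigma,N]+F\nabla e+\frac S2\nabla^2N-\gamma b\,\partial_bN,\qquad
e=(\sigma Z_\parallel,\,-\sigma V).\tag{17}
$$

The first term is a common unitary rotation and does not change $\Phi$. Let $\Phi'$ and $\Phi''$ denote the first and second derivatives of $\Phi$ at $N$, and put $v=\nabla N$. By unitary invariance, $\Phi\big(\exp(\varphi\nabla)(N+\lambda e)\big)$ does not depend on $\varphi$. Applying $\partial_\varphi\partial_\lambda$ and $\partial_\varphi^2$ at $\varphi=\lambda=0$, we find

$$
\Phi'[\nabla e]=-\Phi''[e,v],\qquad \Phi'[\nabla^2N]=-\Phi''[v,v].
$$

By joint convexity, $\Phi''$ is a nonnegative quadratic form. Completing the square gives

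$$
\partial_tG+\gamma b\,\partial_bG=-F\Phi''[e,v]-\frac S2\Phi''[v,v]\le\frac\Gamma2\,\Phi''[e,e].\tag{18}
$$

The right side contains neither $z$ nor $\hbar$.

### 4.2. Elimination of the spin axis

The next inequality shows that rotating the spin, or entangling it with the apparatus, cannot raise (18) above the value given by the classical generator.

**Lemma.** *Let $X,V>0$, with $V$ acting trivially on the spin. Let $Z$ be Hermitian, with $Z_\pm\le0$ and $Z_\perp=\kappa X_\perp$ for some $\kappa\ge0$. Put $e=(\sigma Z_\parallel,-\sigma V)$ and $e'=(Z,-V)$. Then $\Phi''[e,e]\le\Phi''[e',e']$.*

*Proof.* Multiplying $X$ and $Z$ on both sides by $V^{-\beta/2\alpha}$ preserves the hypotheses and reduces the problem to $V=\mathbb 1$.

Let $\mathcal D$ be the derivative of the map $X\mapsto X^\beta$. For $\beta<1$,

$$
\mathcal D[H]=\frac{\sin\pi\beta}{\pi}\int_0^\infty u^\beta\,r_uHr_u\,du,\qquad r_u=(X+u)^{-1},
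$$

and for $\beta=1$ it is the identity. The map $\mathcal D$ preserves positivity, the form $\mathrm{Tr}\,H\mathcal D[H']$ is symmetric and nonnegative, and $\mathcal D[X]=\beta X^\beta$.

We have $X_\perp+2X_\mp=\Pi_\mp X+X\Pi_\mp$. Since $Xr_u=1-ur_u$,

$$
\Pi_\pm r_u(\Pi_\mp X+X\Pi_\mp)r_u\Pi_\pm=-2u\,\Pi_\pm r_u\Pi_\mp r_u\Pi_\pm\le0 .
$$

Thus the $\pm$ diagonal block of $\mathcal D[X_\perp+2X_\mp]$ is nonpositive. For $\beta=1$ this block is zero. Using $Z_\pm\le0$ and $\mathcal D[X_\mp]\ge0$, we obtain

$$
\mathrm{Tr}\,Z_\pm\mathcal D[X_\perp]\ \ge\ \mathrm{Tr}\,Z_\pm\mathcal D[X_\perp+2X_\mp]\ \ge\ 0 .\tag{19}
$$

Next, the function $\mathrm{Tr}(X_\parallel+\lambda X_\perp)^\alpha$ is convex on $[-1,1]$. It is also even, as conjugation by $\sigma$ shows. Its derivative at $\lambda=1$ is therefore nonnegative:

$$
\mathrm{Tr}\,X^\beta X_\perp\ge0 .\tag{20}
$$

Now write $\Phi''[e,e]=I_2+2I_1+I_0$ and $\Phi''[e',e']=J_2+2J_1+J_0$, where the index is the degree in $Z$. Differentiation gives

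$$
\begin{aligned}
I_2&=\alpha\,\mathrm{Tr}\,\sigma Z_\parallel\mathcal D[\sigma Z_\parallel], &
J_2&=\alpha\,\mathrm{Tr}\,Z\mathcal D[Z],\\
I_1&=\beta\,\mathrm{Tr}\,X^\beta Z_\parallel+\beta\,\mathrm{Tr}\,\sigma Z_\parallel\mathcal D[\sigma X_\parallel],\quad &
J_1&=\alpha\beta\,\mathrm{Tr}\,X^\beta Z,\\
I_0&=\partial_\lambda^2\,\Phi(X,1-\lambda\sigma)\big|_{\lambda=0}, &
J_0&=\alpha\beta\,\mathrm{Tr}\,X^\alpha .
\end{aligned}
$$

For $I_1$ we used the fact that the derivative of $(1-\lambda\sigma)^{-\beta/2\alpha}H(1-\lambda\sigma)^{-\beta/2\alpha}$ at $\lambda=0$ is $(\beta/\alpha)\sigma H_\parallel$.

We compare the three degrees separately. First,

$$
\frac{J_2-I_2}{\alpha}=4\,\mathrm{Tr}\,Z_+\mathcal D[Z_-]+2\kappa\,\mathrm{Tr}\,Z_\parallel\mathcal D[X_\perp]+\kappa^2\,\mathrm{Tr}\,X_\perp\mathcal D[X_\perp].
$$

The outer terms are nonnegative by the properties of $\mathcal D$, and the middle term is nonnegative by (19).

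Second, using $\beta X^\beta=\mathcal D[X]$,

$$
\frac{J_1-I_1}{\beta}=\alpha\kappa\,\mathrm{Tr}\,X^\beta X_\perp+\sum_\pm\mathrm{Tr}\,Z_\pm\mathcal D[X_\perp+2X_\mp].
$$

This is nonnegative by (19) and (20).

Third, the Araki–Lieb–Thirring inequality gives

$$
\Phi(X,1-\lambda\sigma)\le\mathrm{Tr}\,X^\alpha(1-\lambda\sigma)^{-\beta},
$$

with equality at $\lambda=0$. Comparing second derivatives at this point, we get $I_0\le J_0$. ∎

The operator (16) satisfies the hypotheses when $b>0$. Each diagonal spin block of $\rho-2\bar\rho$ is minus the opposite diagonal block of $\rho$, so $Z_\pm\le0$. Also $Z_\perp=\kappa X_\perp$ with $\kappa=(a-b)/b$.

Homogeneity of $\Phi$ implies $\Phi''[N,\cdot\,]=0$. We may therefore replace $e'$ by

$$
e'+N=\big(b\bar\rho+a(\rho-\bar\rho),\,0\big)=b\,\partial_aN+a\,\partial_bN .
$$

It follows that

$$
\Phi''[e',e']=\big(b^2\partial_a^2+2ab\,\partial_a\partial_b+a^2\partial_b^2\big)G .
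$$

Together with (18) and the Lemma, this proves (15) for $b>0$. The case $b=0$ follows by continuity.

### 4.3. Comparison with the classical filter

At $b=0$, both $X$ and $V$ act trivially on the spin, while $\mathrm{Tr}_{\rm spin}(\rho-\bar\rho)=0$. Hence $\partial_bG(a,0)=0$. The even extension $G(a,|b|)$ is therefore twice continuously differentiable, and it satisfies (15) on the whole cone $|b|\le a$.

An operation (4) is a channel which maps $V$ to the new $V$. It also maps $\bar\rho$ to the new $\bar\rho$, because every $\mathcal U_j$ preserves both the trace and the identity. Thus it maps $X$ to the new $X$, and it cannot increase $G(a,b)$.

Let $(a_\tau,b_\tau)$ be the solution of (8), and consider

$$
\Psi(\tau)=E_0\,G_\tau\big(a_{t-\tau},|b_{t-\tau}|\big),\qquad 0\le\tau\le t .
$$

Between the operations, Itô's formula gives $\dot\Psi=E_0(\partial_\tau G-\mathcal LG)\le0$. The martingale term has zero mean, since $G$ is homogeneous of degree $\alpha$ in $(a,b)$ and the linear equations (8) have finite moments of all orders. At the operations, $\Psi$ does not increase.

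Initially $\rho=\bar\rho=V$, so $G_0(a,b)=a^\alpha$. We conclude that

$$
\Phi(\rho_1,\rho_0)=G_t(1,0)=\Psi(t)\le\Psi(0)=E_0\,a_t^\alpha=e^{\beta D_\alpha(P_1\Vert P_0)} .
$$

This proves Theorem 1. ∎

### 4.4. The shortest detection time

**Theorem 2.** *Put $\Lambda=\ln(1/\epsilon)$ and $\ell=\ln(1/P_d)$. Every protocol of duration $t$ satisfies*

$$
\Lambda\le Rt+4\sqrt{\ell\,(Rt+\ell)}+5\ell .\tag{21}
$$

*For any fixed $0<P_d<1$, the shortest detection time as $\epsilon\to0$ is*

$$
t_{\min}=\frac{\Lambda+O(\sqrt\Lambda)}{R},\tag{22}
$$

*where the constant in the remainder depends only on $P_d$.*

*Proof.* Take $0<y<1$ in (11). Then $0<\beta\le1/8$, so Theorem 1 applies with $\alpha=1+\beta$. The final measurement does not increase $\Phi$, and $h\ge0$. Hence

$$
P_d^{\,\alpha}\,\epsilon^{-\beta}\le\Phi(\rho_1,\rho_0)\le E_0a_t^\alpha=E_1a_t^\beta\le e^{\nu Rt}.
$$

With $q=y/(1-y)$, we have $\nu/\beta=1+2q$ and $\alpha/\beta=5+2q+2/q$. Therefore

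$$
\Lambda\le Rt+5\ell+2q(Rt+\ell)+2\ell/q .
$$

Minimizing over $q>0$ gives (21). Equations (21) and (12) together give (22). ∎

The bound also applies to a sequential test, with $P_d$ the probability that it has announced a spin by the time $t$.

The limiting forms of Eq. (1) are

$$
R\simeq\frac{F^2}{2S}\quad(\Gamma T_1\gg1),\qquad R\simeq\frac{F^4T_1}{4S^2}\quad(\Gamma T_1\ll1).\tag{23}
$$

Thus the $F^{-4}$ law for the averaging time cannot be avoided by squeezing, entanglement or feedback, and (23) gives its best coefficient.

Resonant square-wave detection with optimal signal processing has the rate (1) with $\Gamma$ replaced by $8\Gamma/\pi^2$. The ratio $K_1/K_0$ is the mean of $\cosh v$ with the weight $e^{-x\cosh v}$, so it decreases with $x$. Hence $R/\Gamma$ increases with $\Gamma$. The gain of our method, as $d\to0$, is therefore at least $\pi^2/8\approx1.23$ for every lifetime. By (23), it tends to $\pi^4/64\approx1.52$ for a short-lived spin.

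## 5. Estimates for a single proton spin

We take the parameters used in [2] for the cantilever of Ref. [21]:

$$
F=6.3\times10^{-19}\ \mathrm N,\quad k_c=6.5\times10^{-6}\ \mathrm{N/m},\quad \omega_c/2\pi=1.7\ \mathrm{kHz},\quad Q=6700 .
$$

Equation (2) gives $\Gamma\approx(0.16\ \mathrm K/T)\ \mathrm s^{-1}$. At $T=0.16$ K, close to the threshold estimated in [2], we have $\Gamma\approx1\ \mathrm s^{-1}$. The table gives $1/R$ for this value of $\Gamma$. Asymptotically, this is the time needed to lower the false-alarm probability by a factor of $e$.

| $T_1$ (s) | Resonant square-wave detection (s) | Optimum over all protocols (s) | Gain |
|---|---|---|---|
| 0.1 | 65.6 | 43.8 | 1.50 |
| 1 | 9.95 | 7.05 | 1.41 |
| 10 | 3.55 | 2.74 | 1.30 |
| $\infty$ | 2.47 | 2.00 | 1.23 |

For $T_1=1$ s, Eq. (21) shows that no protocol reaches $P_d=0.99$ and $\epsilon=10^{-6}$ in less than about 87 s. At room temperature, the same cantilever and lifetime give $1/R\approx1.4\times10^7$ s.

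With $d=0.1$, the method of Section 3.1 operates at a carrier frequency of 170 Hz. For $\Omega=100\ \mathrm s^{-1}$ and $T=0.16$ K, we have $\hbar\Omega Q/k_BT\approx3\times10^{-5}$, so the quantum limit of the readout is not an obstacle.

Finally, we bound the effect of a thermal polarization $p=\tanh(m_0B_0/k_BT)$. Relaxation can be represented by resets of the spin at Poisson times of rate $\gamma$, with probabilities $(1\pm p)/2$ for the two directions. For a given history of resets, the probability that a protocol announces a spin does not depend on $p$.

The likelihood ratio of the histories for $p$ and for $p=0$, including the initial direction, has mean square $(1+p^2)e^{\gamma p^2t}$ at $p=0$. The Cauchy–Schwarz inequality then gives

$$
P_d(p)^2\le2\,e^{\gamma p^2t}\,P_d(0).
$$

So (21) remains valid with $\ell$ replaced by $2\ell+\ln2+\gamma p^2t$. The rate of any protocol is at most

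$$
R+4\sqrt{\gamma p^2\,(R+\gamma p^2)}+5\gamma p^2 .\tag{24}
$$

For $B_0=2.35$ T and $T=0.16$ K, we have $p\approx0.015$. The bound (24) then exceeds $R$ by about 3% for $T_1=10$ s, and by about 17% for $T_1=1$ s.

## Conclusion

We have found the optimal rate for detecting a single relaxing spin through a cantilever with thermal noise. At every finite time, the largest relative entropy and the largest sandwiched Rényi divergences of orders up to two equal those of a telegraph signal in white noise. This determines the shortest detection time, Eq. (22), for every spin lifetime. Periodic $\pi$-pulses combined with a switched spring constant approach the limit with a narrow-band readout. The gain over resonant detection is moderate, and no other control of the spin or the cantilever can increase it.

The exact result assumes white force noise, a coupling linear in the displacement, and relaxation toward an unpolarized state with $T_2\le T_1$. Reaching it requires ideal pulses and negligible readout noise. For a finite thermal polarization we have proved only the upper bound (24). We have not determined the optimal trade-off when the probability of missing the spin must also be exponentially small.
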